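\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\title{Algebraicity of the bi-Lipschitz moduli of analytic germs}
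\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the continuous moduli of real and complex analytic germs under bi-Lipschitz right-equivalence, in any number of variables and with no assumption on the singular locus. We prove that an analytic family whose members are equivalent with uniform constants is trivialised by Lipschitz vector fields, and that this happens exactly when an explicit linear system on $4^n$ points has uniformly Lipschitz solutions. Moreover, in any polynomial family the bi-Lipschitz classes are constructible (semialgebraic over $\R$), and finitely many algebraic invariants determine the class up to a bounded number of possibilities. As applications, the number of moduli is the codimension of a Lipschitz tangent space, and bi-Lipschitz triviality is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$, and let $f,g:(\K^n,0)\to(\K^p,0)$ be analytic germs. We write $f\simeq g$ if $f=g\circ\varphi$ for some bi-Lipschitz homeomorphism $\varphi$ of $(\K^n,0)$, which need not be subanalytic. By Mostowski \cite{Mo} and Parusi\'nski \cite{Pa}, the zero sets of polynomials of bounded degree fall into finitely many bi-Lipschitz types. The functions themselves do not: Henry and Parusi\'nski found continuous moduli over $\C$ \cite{HP} and over $\R$ \cite{HP1}. One would like to know all the moduli. Since $\varphi$ satisfies no algebraic condition, it is not clear that they depend algebraically on the coefficients, or even that an equivalence class is a reasonable subset of the jet space.

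\medskip

For two complex variables, the gradient canyons of \cite{PT} have led to higher invariants \cite{MPT1,Ng} and to the augmented Newton polygons of Migus, P\u aunescu and Tib\u ar \cite{MPT2}. Quasihomogeneous germs in two variables are treated in \cite{Al,CF}. The aim stated in \cite{MPT1} is a complete list of invariants. These constructions rest on polar arcs in the plane, and we know of no general description of the moduli for $n\ge3$.

In the opposite direction, equivalences are usually produced by integrating Lipschitz vector fields, as in the classification of Lipschitz simple germs \cite{NRT}. A family trivialised in this way is called strongly bi-Lipschitz trivial. Necessary conditions for strong triviality are given in \cite{FR,Ga,GS}. Chakraborty and Trivedi \cite{CT} recently constructed, from a flat function, a $C^\infty$ family which is bi-Lipschitz trivial but not strongly so.

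\medskip

We show that this cannot happen for analytic families, and that all bi-Lipschitz moduli are algebraic.

\medskip

\noindent\textbf{Main results.}
For an analytic family $f_s:(\K^n,0)\to(\K^p,0)$ we prove (Theorem~\ref{t:trivial}):
\begin{align*}
f_s\simeq f_0\ \text{with uniform constants}
&\iff \text{the family is strongly bi-Lipschitz trivial}\\
&\iff \text{the $N$-point condition holds, where } N=4^n.
\end{align*}
No continuity in $s$ is assumed on the left. The $N$-point condition asks that the equation $\partial_sf_s+df_s(\xi)=0$ have uniformly Lipschitz solutions on sets of $N$ points (Definition~\ref{d:trivial}).

Now let $f_t$, $t\in\K^M$, be a polynomial family, for instance that of all polynomial germs of bounded degree. We construct a map $I:\K^M\to\K^{M'}$, piecewise rational over $\C$ and semialgebraic over $\R$, with the following properties (Theorem~\ref{t:moduli}):
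\begin{itemize}
\item $I$ is a bi-Lipschitz invariant;
\item each fibre of $I$ consists of a bounded number of bi-Lipschitz classes, and each class is constructible (semialgebraic over $\R$);
\item locally on each stratum of a finite stratification, $f_t\simeq f_{t'}\iff I(t)=I(t')$.
\end{itemize}
Thus $I$ accounts for every continuous modulus. By finite determinacy, this applies to all holomorphic function germs with a given finite Milnor number. We do not remove the finite ambiguity within a fibre of $I$. Nor do we give formulas for $I$, which comes from a compactness argument.

\medskip

\noindent\textbf{Corollaries.}
The number of moduli of a polynomial family can be read off from a Lipschitz tangent space (Corollary~\ref{c:modality}). A polynomial family with pairwise equivalent members is generically strongly trivial (Corollary~\ref{c:pairwise}). Bi-Lipschitz triviality is decidable (Corollary~\ref{c:decide}).

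\medskip

\noindent\textbf{Method.}
Over a suitable valued field, bi-Lipschitz maps become isometries. The main step, Proposition~\ref{p:shrink}, shows that if the members of a family are isometric, then any finite configuration of points can be moved \emph{analytically} with the parameter, keeping the values of $f_s$ to any given precision and not increasing the mutual distances. Differentiating the motion gives the $N$-point condition. The finiteness principle for Lipschitz selections, due to Shvartsman for affine constraints and to Fefferman and Shvartsman in general \cite{FS}, then gives a vector field.

The main step adapts Hironaka's maximal contact and coefficient ideals (see \cite{Gi}, and \cite{ATW} for the weighted form). The new point is to carry out the induction using only objects which isometries preserve. Valued fields were used in stratification theory by Halupczok \cite{Ha} and by Halupczok and Yin \cite{HY}. The invariants underlying $I$ are back-and-forth types in the sense of Ehrenfeucht and Fra\"iss\'e.

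\medskip

\noindent\textbf{Examples.}
In Example~\ref{ex:two}, a pair of points detects the second-level modulus of a family from \cite{MPT2}. Example~\ref{ex:three} exhibits an obstruction in three variables which is carried by a triple of points.

\medskip

\noindent\textbf{Organisation of the paper.}
Section~\ref{s:prelim} fixes the definitions and the passage to valued fields. Section~\ref{s:towers} contains the main step. The two theorems are proved in Sections~\ref{s:trivial} and~\ref{s:moduli}, and the corollaries in Section~\ref{s:cor}. The examples and a short glossary come last.

\section{Preliminaries}\label{s:prelim}

Throughout, $N:=4^n$. We write $\|\cdot\|$ for the Euclidean norm, and reserve $|\cdot|$ for non-archimedean absolute values, the associated maximum norms, and lengths of multi-indices.

\subsection{Trivial families.}
An \emph{analytic family} is an analytic germ $F:(\K^M\times\K^n,0)\to\K^p$ with $F(s,0)=0$. We put $f_s:=F(s,\cdot)$. To a direction $v$ in the parameter space and a configuration $x=(x_1,\dots,x_N)$ of points of $\K^n$ we attach the linear system
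\begin{equation}\label{eq:system}
\partial_vF(s,x_i)+d_xF(s,x_i)\,\xi_i=0,\qquad i=1,\dots,N.
\end{equation}
We always set $x_0:=0$ and $\xi_0:=0$.

\begin{definition}\label{d:trivial}
An analytic family $F$
\begin{enumerate}[label=(\alph*)]
\item has \emph{uniformly equivalent members} if there are $L>0$ and a ball $B$ centred at $0$ such that, for each $s$ near $0$, some $L$-bi-Lipschitz embedding $\varphi_s:(B,0)\to(\K^n,0)$ satisfies $f_s\circ\varphi_s=f_0$;
\item is \emph{bi-Lipschitz trivial} if the $\varphi_s$ can be chosen so that $(s,x)\mapsto(s,\varphi_s(x))$ is bi-Lipschitz;
\item is \emph{strongly bi-Lipschitz trivial} if, for each coordinate direction $v$, there is a germ $\xi(s,x)$, Lipschitz in $(s,x)$, with $\xi(s,0)=0$ and $\partial_vF+d_xF(\xi)=0$;
\item satisfies the \emph{$N$-point condition} if there is $L>0$ such that, for each coordinate direction $v$ and all $s,x_1,\dots,x_N$ near $0$, the system \eqref{eq:system} has a solution with
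\[
\|\xi_i-\xi_l\|\le L\|x_i-x_l\|,\qquad 0\le i<l\le N.
\]
\end{enumerate}
\end{definition}

Since $\dim_\R\K^n\le2n$, our choice of $N$ allows us to use the following result.

\begin{theorem}[Fefferman--Shvartsman {\cite[Theorem~1.1]{FS}}]\label{t:FS}
Let $\Phi$ assign a non-empty compact convex subset of $\R^m$ to each point of a metric space. If the restriction of $\Phi$ to every set of at most $2^m$ points has an $L$-Lipschitz selection, then $\Phi$ has a $\gamma L$-Lipschitz selection, where $\gamma$ depends only on $m$.
\end{theorem}

\subsection{Valued fields.}\label{ss:fields}

\begin{convention}
A set is \emph{tame} if it is semialgebraic (for $\K=\R$) or constructible (for $\K=\C$). A map is tame if its graph is. A field containing $\K$ is \emph{closed} if it is real closed (for $\K=\R$) or algebraically closed (for $\K=\C$).
\end{convention}

An \emph{admissible field} is a closed field $\F\supset\K$ with a non-trivial non-archimedean absolute value which is trivial on $\K$. In the real case we also require that $0\le x\le y$ imply $|x|\le|y|$. Put $\cO:=\{|x|\le1\}$ and $\m:=\{|x|<1\}$.

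By a \emph{formula} we mean a first-order formula in the language of rings (ordered rings if $\K=\R$), with the relation $|x|\le|y|$ and with constants from $\K$. By Robinson \cite{Ro} and Cherlin--Dickmann \cite{CD}, each formula is equivalent to a quantifier-free one, in all admissible fields simultaneously. Let $k$ be a trivially valued closed field with $\K\subset k\subset\F$. We use two consequences.
\begin{enumerate}[label=(Q\arabic*)]
\item Each formula has a \emph{trace}: a tame set $A$, independent of $k$ and $\F$, such that the $k$-points satisfying the formula in $\F$ are those of $A(k)$.
\item Let $z$ be a $k$-point, and let $|z'-z|<1$. If $z'$ satisfies all polynomial equations over $\K$ satisfied by $z$, then $z$ and $z'$ satisfy the same formulas.
\end{enumerate}
For (Q2), note that a polynomial over $\K$ which does not vanish at $z$ has absolute value $1$ at both points, and the same sign if $\K=\R$.

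We work in two complete admissible fields. The first is the Hahn field $k((\pi^\R))$ over a closed field $k$. The second is Robinson's asymptotic field $\F_\omega$, see \cite{LR}. Here $\omega$ is a non-principal ultrafilter on $\mathbb N$, and $\F_\omega$ consists of the sequences $z=(z_\nu)$ in $\K$ with
\[
|z|:=\lim\nolimits_\omega\|z_\nu\|^{1/\nu}<\infty,
\]
modulo those with $|z|=0$. In $\F_\omega$ we put $\pi:=(2^{-\nu})$, and we take for $k$ a maximal subfield of $\cO$ containing $\K$. In both fields $k$ maps onto the residue field; for $\F_\omega$ this follows from Hensel's lemma. Set
\[
R_e:=k[[\pi^{1/e}]]\subset\cO,\qquad \Gamma:=|\pi|^\Q .
\]
A point is \emph{Puiseux} if its coordinates lie in some $R_e$. The field of Puiseux series over $k$ is itself admissible.

In $\F_\omega$, a convergent series over $\K$ may be evaluated on $\m$ either by summing it or by applying it to each term of a sequence; the results agree by Taylor's formula. Also, a sequence of $L$-bi-Lipschitz embeddings $(B,0)\to(\K^n,0)$ induces an isometry of $\m^n$. This isometry is onto, since by invariance of domain the images contain a fixed ball.

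\subsection{Linear systems along arcs.}
Consider linear equations in $\xi_1,\dots,\xi_N$ whose coefficients and constant terms are power series over $k$ in variables $w$. Let $\rho_{il}(w)$, $0\le i<l\le N$, be vectors of such series. The system is \emph{solvable at $w$} if it has a solution over $\F$ with $|\xi_i-\xi_l|\le|\rho_{il}(w)|$. It is \emph{almost solvable at $w$} if, for every $\eps>0$, the equations can be satisfied up to errors $\le\eps$ with $|\xi_i-\xi_l|\le\max(|\rho_{il}(w)|,\eps)$. For \eqref{eq:system} we always take $\rho_{il}=x_i-x_l$.

\begin{lemma}\label{l:arcs}
Let $w$ range over points with coordinates in $\m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A system which is almost solvable at a Puiseux point is solvable there, with a Puiseux solution.
\item If all the series are convergent series over $\K$, and $\F=\F_\omega$, then the following are equivalent:
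\begin{enumerate}[label=\textup{(\arabic*)}]
\item for some $L$ and all $\K$-points $w$ near $0$, there is a solution with $\|\xi_i-\xi_l\|\le L\|\rho_{il}(w)\|$;
\item the system is solvable at every point;
\item the system is solvable at every Puiseux point.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Let $\varpi_{il}$ be $0$ or a power of $\pi$, with $|\varpi_{il}|=|\rho_{il}(w)|$. Replace the inequalities by the equations $\xi_i-\xi_l=\varpi_{il}\eta_{il}$. We obtain a linear system over a discrete valuation ring $R_e$ which can be solved over $\cO$ up to arbitrarily small errors. In Smith normal form it reads $a_i\zeta_i=b_i$, where $a_i$ may vanish. Hence $|b_i|\le|a_i|$ for all $i$, and there is an exact solution over $R_e$.

\emph{(ii).} Applying (1) to each term of a sequence gives (2), and (2) implies (3). Suppose that (1) fails. The pairs $(w,1/L)$ for which there is no solution with constant $L$ form a semianalytic set, by the Tarski--Seidenberg theorem, and this set accumulates at the origin. By curve selection there is an arc $w(\tau)$, with coordinates in $\tau\K\{\tau\}$, along which no constant works as $\tau\to0^+$. If the system were solvable at $w(\pi)$, the argument of (i) over the ring $\K\{\pi\}$ would give a convergent solution $(\xi,\eta)$. This would provide a constant along the arc, a contradiction.
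\end{proof}

\subsection{Invariants of finite depth.}\label{ss:depth}
The invariants of \cite{HP,MPT1} compare the values of $f$ at nearby points which are singled out by their metric surroundings. The following relations record such information in any dimension.

Let $X:=(\m^n)^N$. For maps $f,g:\m^n\to\F^p$ and $x,y\in X$, write $(f,x)\sim_0(g,y)$ if
\[
f(x_i)=g(y_i)\quad\text{and}\quad|x_i-x_l|=|y_i-y_l|\qquad(0\le i,l\le N).
\]
Write $(f,x)\sim_{j+1}(g,y)$ if for each $x'\in X$ there is $y'\in X$ with $|y-y'|\le|x-x'|$ and $(f,x')\sim_j(g,y')$, and the same holds with the roles exchanged. These are equivalence relations, and each refines the preceding one. Put
\[
f\equiv_jg\iff(f,0)\sim_j(g,0).
\]
If $f=g\circ\varphi$, where $\varphi$ is an isometry of $\m^n$ onto itself fixing $0$, then by induction $(f,x)\sim_j(g,\varphi(x))$ for all $x$ and $j$. In particular $f\equiv_jg$ for all $j$.

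\section{Towers and related results}\label{s:towers}

In this section $\F$ is one of the two complete fields of Subsection~\ref{ss:fields}, and $\Delta:=\m^M$ is the ball of parameters $s$. All series are evaluated at points with coordinates in $\m$.

A series $h\in R_e[[s,z]]$ is either a unit, and then $|h|=1$ everywhere, or it satisfies
\begin{equation}\label{eq:nonunit}
|h(s,z)|\le\max(|\pi|^{1/e},|s|,|z|)<1 .
\end{equation}
Since the residue field has characteristic zero, the maximum principle takes the form
\begin{equation}\label{eq:max}
\sup\{|h(s,z')| : |z_i'-z_i|\le r_i\}=\sup_\alpha|\partial_z^\alpha h(s,z)|\,r^\alpha,\qquad0<r_i<1 .
\end{equation}
Any of the inequalities on the left may be made strict, and then $r_i=1$ is allowed. Likewise, the supremum of $|h|$ over all $(s,z)$ is the largest absolute value of a coefficient of $h$.

\subsection{Towers and gauges}

\begin{definition}\label{d:tower}
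A \emph{tower} is a non-empty set $T$ with a map $s:T\to\Delta$, together with:
\begin{itemize}
\item a finite set $S\subset\Gamma$ of \emph{scales};
\item a partition of $T$ into \emph{cells}, possibly infinitely many, and an ultrametric $\delta$ on the set of cells with values in $S\cup\{0\}$;
\item on each cell $C$, bijective coordinates $(s,(z^\lambda)_{\lambda\in S}):C\to\Delta\times\prod_\lambda\m^{n_\lambda(C)}$, where $n_\lambda(C)\ge0$, and $n_\lambda(C)=n_\lambda(C')$ whenever $\lambda>\delta(C,C')$.
\end{itemize}
Each fibre $T_s$ carries the ultrametric given, for $x\in C$ and $x'\in C'$, by
\begin{equation}\label{eq:metric}
d(x,x'):=\max\Bigl(\delta(C,C'),\ \max_{\lambda>\delta(C,C')}\lambda\,|z^\lambda(x)-z^\lambda(x')|\Bigr).
\end{equation}
A \emph{subtower} is a tower $T'\subset T$, with the induced map $s$ and the induced metric, such that each cell of $T'$ lies in a cell of $T$, and the coordinates of the latter are power series over $R_e$ in the coordinates of the former. Here $e$ must not depend on the cell.
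\end{definition}

For example, $\Delta\times X$ is a tower with one cell and the single scale $1$. The product of $\Delta$ with a closed disc of radius $\lambda\in\Gamma$ is a tower with one cell for each open disc of radius $\lambda$ inside it. We write $B(x,r)$ and $B^\circ(x,r)$ for the closed and the open ball in the fibre of $x$.

\begin{definition}\label{d:gauge}
A \emph{gauge} is a function $u:T\to\R_{\ge0}$ for which there are $c\in\Gamma$ and integers $b,e\ge1$ such that, on each cell,
\[
(u/c)^b=\sup_{h\in J}|h|
\]
for some set $J$ of power series over $R_e$ in the coordinates of that cell.
\end{definition}

Since the power series ring is Noetherian, each $J$ can be taken finite. Maxima, positive rational powers and restrictions to subtowers of gauges are gauges. At a Puiseux point a gauge takes its value in $\Gamma\cup\{0\}$. By the maximum principle, any $c\in\Gamma$ with $u\le c$ on $T$ can serve in the definition.

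\begin{definition}\label{d:hom}
A \emph{homogeneity} on $T$ is a sequence of equivalence relations $\sim_j$, $j\ge0$, on $T$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item every $\sim_j$-class meets $T_0$;
\item if $x\sim_{j+1}x'$, then $B(x,r)$ and $B(x',r)$ meet the same $\sim_j$-classes, for every $r\ge0$.
\end{enumerate}
A function is \emph{invariant} if it is constant on the $\sim_j$-classes for some $j$. A subset is invariant if its characteristic function is.
\end{definition}

Taking $r=0$ shows that $\sim_{j+1}$ refines $\sim_j$. An invariant subset inherits a homogeneity, after a shift of the indices. If $u$ is invariant, then by (H2) so is every function of $x$ determined by the sets $u(B(x,r))$, $r\ge0$.

\subsection{Auxiliary lemma}
The next lemma lets us pass to a subset which is invariant only up to a certain precision.

\begin{lemma}\label{l:blocks}
Let $A\subset T$ be invariant and partitioned into balls $B(x,r(x))$, called blocks, where $r$ is an invariant function which is constant on each block. Let $H\subset A$ meet every block. Then $H$ carries a homogeneity whose invariant functions are exactly the restrictions of the invariant functions on $A$ which are constant on blocks.
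\end{lemma}

\begin{proof}
Shift the indices so that $A$ and $r$ are $\sim_0$-invariant. For $x,x'\in A$, write $x\approx_jx'$ if their blocks meet the same $\sim_j$-classes. By (H2), $x\sim_{j+1}x'$ implies $x\approx_jx'$. Conversely, if $x\approx_jx'$, then $x\sim_jx''$ for some $x''$ in the block of $x'$. These two facts give (H1) on $H$, and the description of the invariant functions.

We check (H2) for the sequence $(\approx_{2j})$. Let $x,x',y\in H$ satisfy $x\approx_{j+2}x'$ and $d(x,y)=\rho$. We need $y'\in H$ with $d(x',y')\le\rho$ and $y\approx_jy'$. If $y$ is in the block of $x$, take $y'=x'$. Otherwise $\rho>r(x),r(y)$. Choose $x''\sim_{j+2}x$ in the block of $x'$, then $y''\sim_{j+1}y$ with $d(x'',y'')\le\rho$, and finally $y'\in H$ in the block of $y''$. The blocks of $x'$ and $y'$ have radii $r(x)$ and $r(y)$. Hence $d(x',y')\le\rho$, and $y\approx_jy'$.
\end{proof}

\subsection{Shrinking a tower}
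Let $q\in T$ lie in the cell $C_q$. Put $\dim_qT:=\sum_\lambda n_\lambda(C_q)$. Let $\iota_q(T)$ be the number of scales $\lambda$ such that $C_q$ has no coordinate of scale $\le\lambda$.

\begin{proposition}\label{p:shrink}
Let $T$ be a tower with a homogeneity, let $q\in T_0$ be a Puiseux point, and let $u$ be an invariant gauge with $u(q)\le c$, where $c\in\Gamma$. Let $r\ge0$ be such that all scales are $\ge r$ and $u$ is constant on closed balls of radius $r$. Then there is an invariant subtower $T'$, containing $q$ as a Puiseux point, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u\le c$ on $T'$;
\item $\dim_qT'=\dim_qT$ and $\iota_q(T')\le\iota_q(T)$;
\item all scales of $T'$ are $\ge r$.
\end{enumerate}
\end{proposition}

Only (a), with $r=0$, is used later. Its force comes from the fact that every cell projects onto the whole of $\Delta$.

\begin{proof}
We use lexicographic induction on $(\dim_qT,\iota_q(T))$. If $S=\emptyset$, then $T=\Delta$ and $T_0=\{q\}$. By (H1) the function $u$ is constant, and we take $T'=T$.

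Otherwise let $\ell$ be the smallest scale. On each cell, write $z$ for the coordinates of scale $\ell$ and $y$ for those of larger scale. Let $D$ be the list of the operators $\partial/\partial z_i$ and $\varpi_i\,\partial/\partial y_i$, where $\varpi_i$ is the power of $\pi$ with $|\varpi_i|=\ell/\lambda<1$ and $\lambda$ is the scale of $y_i$.

\medskip\noindent
\emph{Step 1: reduction to the case $\sup_Tu=\sup_{B^\circ(q,\ell)}u$.}
The relation $\delta\le\ell$ divides the cells into classes. Choose one cell in each class, $C_q$ among them, and set $z=0$ in it. This gives a tower $\bar T\subset T$ with scales $S\setminus\{\ell\}$. Let $\kappa:T\to\bar T$ be the retraction which preserves the class and the coordinates $(s,y)$. It moves points by at most $\ell$. Apply Lemma~\ref{l:blocks} to $\bar T$, taking the closed $\ell$-balls as blocks.

The function $U(x):=\sup_{B(x,\ell)}u$ is invariant and constant on blocks. By \eqref{eq:max}, its restriction to $\bar T$ is a gauge, defined by the series $D^\alpha h(s,0,y)$. Here $\alpha$ is arbitrary, and $h$ runs over the series defining $u$ on all cells of the class.

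If $n_\ell(C_q)>0$, then $\bar T$ has smaller dimension at $\kappa(q)$. If not, it has the same dimension and $\iota$ drops by one. So the induction hypothesis applies to $(\bar T,\kappa(q),U)$, with $c_1:=\max(c,U(q))$ in place of $c$ and $\ell$ in place of $r$. Let $\bar T'$ be the resulting subtower.

The set $\kappa^{-1}(\bar T')$ is an invariant union of closed $\ell$-balls, and $u\le c_1$ on it. It is a subtower whose cells are the non-empty sets $C\cap\kappa^{-1}(Q)$, where $C$ is a cell of $T$ and $Q$ is a cell of $\bar T'$. The coordinates are $z$, of scale $\ell$, together with those of $Q$. The distance between two such cells is $\delta(Q,Q')$ if $C=C'$, and $\max(\ell,\delta(Q,Q'))$ otherwise. Formula \eqref{eq:metric} holds because all scales of $\bar T'$ are $\ge\ell$. This subtower satisfies (b): its $\iota$ is $0$ if $n_\ell(C_q)>0$, and is at most $\iota_{\kappa(q)}(\bar T')+1$ otherwise. Replace $T$ by it.

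If $c_1=c$, the proof is finished. If $\sup_{B^\circ(q,\ell)}u=c_1$, the reduction is achieved. In the remaining case, discard all points $x$ with $\sup_{B^\circ(x,\ell)}u=c_1$. They form an invariant set. They also form a union of cells: if $(u/c_1)^b=\max|h|$, then by \eqref{eq:nonunit} and \eqref{eq:max} the condition says that some $D^\alpha h$ is a unit. We are left with an invariant subtower containing $q$, and we repeat the construction on it.

This process stops. Indeed, in every round $U(q)$ is the supremum of $u$ over a union of open $\ell$-balls of the original tower which lie in $B(q,\ell)$. Each such ball contains a point with $z=0$ and $y_i\in y_i(q)+\varpi_ik$. By \eqref{eq:max}, the supremum of $u$ on it therefore lies in a fixed set $\{0\}\cup\gamma^{\mathbb Z}$. So $U(q)$ decreases strictly in this set at each discarding, and eventually it is $\le c$.

\medskip\noindent
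\emph{Step 2: the order.}
After rescaling $u$ and $c$ and raising them to a power, we may now assume that $u=\max|h|$ on each cell and that
\begin{equation}\label{eq:normal}
\sup\nolimits_Tu=\sup\nolimits_{B^\circ(q,\ell)}u=1>c .
\end{equation}
For $0<\theta<1$, formula \eqref{eq:max} gives
\begin{equation}\label{eq:utheta}
u_\theta(x):=\sup\nolimits_{B(x,\theta\ell)}u=\max_{h,\alpha}|D^\alpha h(x)|\,\theta^{|\alpha|}.
\end{equation}
The \emph{order} of a cell is the least $|\alpha|$ for which some $D^\alpha h$ is a unit, or $\infty$ if there is none. By \eqref{eq:normal}, the order $m$ of $C_q$ is finite and positive. The cell of $x$ has order $m$ exactly when $u_\theta(x)=\theta^m$ for all $\theta$ close to $1$. This condition is invariant, so we may discard the cells of other orders. Put
\[
\rho:=\max_{h,\ |\alpha|<m}|D^\alpha h|^{1/(m-|\alpha|)}<1 .
\]
By \eqref{eq:utheta}, $u_\theta(x)=\theta^m$ if and only if $\theta\ge\rho(x)$. Hence $\rho$ is an invariant gauge. Since every point of a ball is a centre of it, we also get
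\begin{equation}\label{eq:lip}
\rho(x')\le\max\bigl(\rho(x),\,d(x,x')/\ell\bigr).
\end{equation}

\medskip\noindent
\emph{Step 3: maximal contact.}
Fix $e$ such that the series defining $\rho$, and the $\varpi_i$, are over $R_e$. On any cell we may replace $z$ by a tuple $\tilde z$ of non-units of $R_e[[s,z,y]]$ with $\partial\tilde z/\partial z$ invertible. This preserves \eqref{eq:metric}, because series over $R_e$ are $1$-Lipschitz and $\ell$ is the smallest scale.

On each cell choose such coordinates $z=(z',z'')$ with $|z'|\le\rho$, and with as many entries in $z'$ as possible. There is at least one entry. Indeed, if $D^\alpha h$ is a unit with $|\alpha|=m$, then $\alpha$ involves only $z$-derivatives. Omitting one of them, say $\partial/\partial z_i$, gives a non-unit which is bounded by $\rho$ and can replace $z_i$.

Let $H:=\{z'=0\}\subset T$, and let $\pr:T\to H$ set $z'$ equal to $0$. Then $H$ is a tower with scales $S$, and $\dim_{\pr q}H<\dim_qT$. Applying \eqref{eq:lip} in both directions gives
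\begin{equation}\label{eq:split}
\rho(x)=\max\bigl(|z'(x)|,\,\rho(\pr x)\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:strict}
x\in H,\quad\rho(x)<\theta<1\quad\Longrightarrow\quad\rho<\theta\ \text{ on }H\cap B(x,\theta\ell).
\end{equation}
To see this, write $\rho^b=\max|g|$ on the cell of $H$ containing $x$, with $g\in R_e[[s,z'',y]]$, and let $D$ refer to the new coordinates. By \eqref{eq:lip} and \eqref{eq:max}, we have $|D^\alpha g|\le\rho^{\,b-|\alpha|}$ on that cell for $|\alpha|<b$. Suppose that some $D^\alpha g$ with $|\alpha|=b$ is a unit. Omitting one derivative as above gives a new coordinate bounded by $\rho\circ\pr\le\rho$, contrary to the maximality of $z'$. So $|D^\alpha g(x)|<1$ for $|\alpha|=b$. Thus $|D^\alpha g(x)|\theta^{|\alpha|}$ is $<\theta^b$ for $|\alpha|\le b$, and is $\le\theta^{b+1}$ for $|\alpha|>b$. Now \eqref{eq:strict} follows from \eqref{eq:max}.

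\medskip\noindent
\emph{Step 4: $H$ can be recognised metrically.}
Put $\theta_0:=\max(\rho(q),c^{1/m})\in\Gamma$ and $\hat\rho:=\max(\rho,\theta_0)$. Note that $\theta_0<1$. Consider the invariant set
\[
A:=\{x\in T : \hat\rho\text{ is constant on }B(x,\hat\rho(x)\ell)\}.
\]
It is partitioned by the balls appearing in its definition. Each of them meets $H$, since $\pr x\in B(x,\hat\rho(x)\ell)$.

Moreover $H\subset A$. Indeed, let $x\in H$, $\theta=\hat\rho(x)$ and $x'\in B(x,\theta\ell)$. Then $\hat\rho(x')\le\theta$ by \eqref{eq:lip}. If the inequality were strict, we would have $\rho(x)=\theta$ and, by \eqref{eq:split}, $\rho(\pr x')<\theta$. This contradicts \eqref{eq:strict} at the point $\pr x'$.

By Lemma~\ref{l:blocks}, $H$ carries a homogeneity for which $\hat\rho$ is an invariant gauge. By \eqref{eq:lip}, $\hat\rho$ is constant on closed balls of radius $\theta_0\ell$, and $\hat\rho(\pr q)=\theta_0$. The induction hypothesis gives an invariant subtower $H'\ni\pr q$ of $H$ on which $\hat\rho=\theta_0$, and whose scales are $\ge\theta_0\ell$. The union of the blocks meeting $H'$ is the invariant set
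\[
T':=\{x\in T : \pr x\in H',\ |z'(x)|\le\theta_0\},
\]
which contains $q$.

We make $T'$ a subtower. Let $\varpi$ be the power of $\pi$ with $|\varpi|=\theta_0$. For each cell $Q$ of $H'$ and each vector $\zeta$ over $k$, the conditions
\[
\pr x\in Q,\qquad z'=\varpi(\zeta+w),\qquad|w|<1
\]
define a cell. Its coordinates are $w$, of scale $\theta_0\ell$, together with those of $Q$. Two distinct cells are at distance $\delta(Q,Q')$ if $Q\ne Q'$, and at distance $\theta_0\ell$ otherwise. Formula \eqref{eq:metric} holds because all scales of $H'$ are $\ge\theta_0\ell$.

The point $q$ is Puiseux in $T'$, the dimension at $q$ is unchanged, and $\iota_q(T')=0$. Since $u_\theta(q)=\theta^m$ for $\theta_0\le\theta<1$, the function $u$ is not constant on any ball about $q$ of radius $>\theta_0\ell$. Hence $r\le\theta_0\ell$. So $T'$ satisfies (b) and (c), and $u\le u_{\theta_0}=\theta_0^m$ on $T'$.

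\medskip\noindent
\emph{Step 5: the order drops.}
If $\theta_0^m=c$, we are done. Otherwise $\theta_0=\rho(q)$, so a term with $|\alpha|<m$ attains the maximum in \eqref{eq:utheta} for $x=q$ and $\theta=\theta_0$. For $\theta$ slightly smaller than $\theta_0$ we then have
\[
u_\theta(q)=\theta_0^m\,(\theta/\theta_0)^{m'},\qquad m'<m .
\]
The tower $T'$ contains $B(q,\theta_0\ell)$ and has smallest scale $\theta_0\ell$. So the gauge $u/\theta_0^m$ on $T'$, with the bound $c/\theta_0^m$, again satisfies \eqref{eq:normal}, and its order at $q$ is $m'$. We repeat Steps~2--5, which use the induction hypothesis only in smaller dimension. After at most $m$ rounds we obtain (a).
\end{proof}

\section{From bi-Lipschitz equivalences to Lipschitz vector fields}\label{s:trivial}

We keep the field $\F$ of Section~\ref{s:towers}. Let $F\in k[[s,x]]^p$ satisfy $F(s,0)=0$. To obtain fields which are Lipschitz also in $s$, we let the points of a configuration lie in different fibres:
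\begin{equation}\label{eq:joint}
\begin{gathered}
\partial_vF(\sigma_i,q_i)+d_xF(\sigma_i,q_i)\,\xi_i=0,\qquad i=1,\dots,N,\\
\rho_{0l}=q_l,\qquad\rho_{il}=(\sigma_i-\sigma_l,\,q_i-q_l)\quad(1\le i<l).
\end{gathered}
\end{equation}
When all $\sigma_i$ coincide, this is \eqref{eq:system}. Fix Puiseux points $(\sigma_i,q_i)\in\Delta\times\m^n$. For $\eps\in\Gamma$, define a gauge on the tower $\Delta\times X$ by
\[
u^\eps(s,x):=\max_{i,l}\Bigl(1,\ \frac{|F(s+\sigma_i,x_i)-F(\sigma_i,q_i)|}{\eps},\ \frac{|x_i-x_l|}{\max(|\rho_{il}|,\eps)}\Bigr),
\]
where $1\le i\le N$ in the second entry and $0\le i<l\le N$ in the third.

\begin{lemma}\label{l:velocity}
If all $u^\eps$ are invariant for some homogeneity on $\Delta\times X$, then \eqref{eq:joint} is solvable, with a Puiseux solution, for each coordinate direction $v$.
\end{lemma}

\begin{proof}
We have $u^\eps(0,q)=1$. Apply Proposition~\ref{p:shrink} with $c=1$ and $r=0$. In the resulting cell of $(0,q)$, keep all coordinates except $s$ fixed. This gives power series $x_i(s)$ over some $R_e$, with $x_i(0)=q_i$ and $u^\eps(s,x(s))\le1$ on $\Delta$.

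By the maximum principle, the coefficients of $F(s+\sigma_i,x_i(s))-F(\sigma_i,q_i)$ are bounded by $\eps$, and those of $x_i(s)-x_l(s)$ by $\max(|\rho_{il}|,\eps)$. The vectors $\xi_i:=\partial_vx_i(0)$ therefore show that \eqref{eq:joint} is almost solvable. We conclude by Lemma~\ref{l:arcs}(i).
\end{proof}

\begin{corollary}\label{c:depth}
If $f_s\equiv_jf_0$ for all $s\in\Delta$ and all $j$, then for each coordinate direction $v$ the system \eqref{eq:system} is solvable, with a Puiseux solution, at every Puiseux point $(\sigma,q)\in\Delta\times X$.
\end{corollary}

\begin{proof}
Take all $\sigma_i=\sigma$. Declare $(s,x)\sim_j(s',x')$ if $(f_{s+\sigma},x)\sim_j(f_{s'+\sigma},x')$. Then (H2) holds by definition, and (H1) follows from $f_{s+\sigma}\equiv_{j+1}f_\sigma$. Each $u^\eps$ is constant on the $\sim_0$-classes, so Lemma~\ref{l:velocity} applies.
\end{proof}

\begin{theorem}\label{t:trivial}
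For an analytic family of germs $(\K^n,0)\to(\K^p,0)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item its members are uniformly equivalent;
\item it is bi-Lipschitz trivial;
\item it is strongly bi-Lipschitz trivial;
\item it satisfies the $N$-point condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing the flows of the fields $\partial_v+\xi$, and of their multiples by $\sqrt{-1}$ if $\K=\C$, gives (c)$\Rightarrow$(b). Clearly (b)$\Rightarrow$(a).

Assume (a), and take $\F=\F_\omega$. For $s=(s_\nu)\in\Delta$, the maps $\varphi_{s_\nu}$ induce an isometry which carries $f_0$ to $f_s$. Hence $f_s\equiv_jf_0$ for all $j$. Corollary~\ref{c:depth} and Lemma~\ref{l:arcs}(ii) give (d).

It remains to prove (d)$\Rightarrow$(c).

\medskip\noindent
\emph{Step 1: equivalences with small displacement.}
Fix $v$, and consider the non-empty compact convex sets
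\[
\Phi(s,x):=\{\xi\in\K^n : \partial_vF(s,x)+d_xF(s,x)\xi=0,\ \|\xi\|\le L\|x\|\}.
\]
By Theorem~\ref{t:FS}, each $\Phi(s,\cdot)$ has a $\gamma L$-Lipschitz selection on a fixed closed ball. As $s$ runs over a small closed ball, the pairs formed by $s$ and such a selection make up a compact metric space, by the Arzel\`a--Ascoli theorem. So the selection can be chosen as a Borel function of $s$.

Do this for every coordinate direction, and integrate the appropriate linear combination of the fields along the segment from $s$ to $s'$. By Carath\'eodory's theorem and Gronwall's inequality, we get uniformly bi-Lipschitz embeddings $\psi_{s,s'}$ of a fixed ball. They fix $0$, move points by $O(\|s-s'\|)$, and satisfy $f_{s'}\circ\psi_{s,s'}=f_s$. Over $\F_\omega$ they induce, for all $s,s'\in\Delta$, isometries of $\m^n$ fixing $0$ with
\[
f_{s'}\circ\psi_{s,s'}=f_s,\qquad|\psi_{s,s'}(x)-x|\le|s-s'| .
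\]

\medskip\noindent
\emph{Step 2: configurations in different fibres.}
Fix Puiseux points $(\sigma_i,q_i)$. For $s\in\Delta$ put $\psi_1^s:=\psi_{0,s+\sigma_1}$. For $l>1$, choose $i<l$ with $|\sigma_i-\sigma_l|$ minimal, and put $\psi_l^s:=\psi_{s+\sigma_i,s+\sigma_l}\circ\psi_i^s$. By induction and the ultrametric inequality,
\[
|\psi_i^s(x)-\psi_l^s(x)|\le|\sigma_i-\sigma_l|\qquad\text{for all }i,l,x .
\]
The product $\Psi_s:=\psi_1^s\times\dots\times\psi_N^s$ is an isometry of $X$. The last inequality, together with $f_{s+\sigma_i}\circ\psi_i^s=f_0$, shows that $u^\eps(s,\Psi_s(x))$ does not depend on $s$. Hence the relations $(s,\Psi_s(x))\sim_j(s',\Psi_{s'}(x))$ form a homogeneity for which every $u^\eps$ is invariant.

By Lemmas~\ref{l:velocity} and~\ref{l:arcs}(ii), the system \eqref{eq:joint} has solutions over $\K$ with a uniform constant near the origin. After enlarging $L$, we may therefore apply Theorem~\ref{t:FS} to $\Phi$ on a neighbourhood of $0$ in $\K^M\times\K^n$. The resulting selection is the field required in (c).
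\end{proof}

\section{Algebraic invariants}\label{s:moduli}

Let $F\in\K[t,x]^p$, where $t\in\K^M$ and $F(t,0)=0$. By a \emph{class} we mean an equivalence class in $\K^M$ of the relation $f_t\simeq f_{t'}$. The \emph{Lipschitz tangent space} at $t$ is
\[
\cL_t:=\{v\in\K^M : \partial_vF(t,\cdot)+df_t(\xi)=0\text{ for some Lipschitz germ }\xi\text{ with }\xi(0)=0\}.
\]

\begin{theorem}\label{t:moduli}
There are a tame map $I:\K^M\to\K^{M'}$ and an integer $K$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $f_t\simeq f_{t'}$, then $I(t)=I(t')$;
\item each fibre of $I$ is a union of at most $K$ classes, and each class is tame;
\item every tame set $A\subset\K^M$ has a finite partition into tame analytic manifolds $V$ such that $I|_V$ is analytic of constant rank, the family is locally strongly bi-Lipschitz trivial along the fibres of $I|_V$, and
\[
\ker d_t(I|_V)=T_tV\cap\cL_t\qquad(t\in V).
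\]
\end{enumerate}
In particular, each point of a stratum $V$ has a neighbourhood in $V$ on which $f_t\simeq f_{t'}$ if and only if $I(t)=I(t')$.
\end{theorem}

\begin{proof}
\emph{Step 1: two kinds of tame sets.}
The relation $f_a\equiv_jf_b$ is expressed by a formula in $(a,b)$. Let $E_j\subset\K^M\times\K^M$ be its trace. The $E_j$ form a decreasing sequence of tame equivalence relations. Evaluating the formula in $\F_\omega$ shows that $f_a\simeq f_b$ implies $(a,b)\in E_j$ for all $j$.

Next let $g=(g_1,\dots,g_c)$, $c\ge0$, be polynomials over $\K$ in $(a,t)$. Let $G_g$ be the trace of the following formula in $(a,b)$:
\begin{quote}
$g(a,b)=0$, the matrix $d_tg(a,b)$ has rank $c$, and \eqref{eq:system} is solvable at $(t,x)$ in the direction $v$ whenever $x\in X$, $|t-b|<1$, $|v|\le1$, $g(a,t)=0$ and $d_tg(a,t)v=0$.
\end{quote}
Let $(a,b)$ be a $\K$-point of $G_g$. Parametrise the manifold germ $Z:=(\{g(a,\cdot)=0\},b)$ analytically, and evaluate the formula in $\F_\omega$. By Lemma~\ref{l:arcs}(ii), the family over $Z$ satisfies the $N$-point condition. By Theorem~\ref{t:trivial},
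\begin{equation}\label{eq:good}
\text{the family over $Z$ is strongly bi-Lipschitz trivial.}
\end{equation}

\medskip\noindent
\emph{Step 2: finitely many $G_g$ cover some $E_j$.}
Let $k$ be an elementary extension of $\K$ which realises all types over $\K$ in finitely many variables, and let $\F=k((\pi^\R))$. Take $(a,b)\in\bigcap_jE_j(k)$. We show that $(a,b)\in G_g(k)$ for some $g$.

The variety over $\K(a)$ with generic point $b$ is smooth at $b$. Choose equations $g_1,\dots,g_c$ which define it in a Zariski neighbourhood of $b$ and have independent differentials at $b$. After clearing denominators they are polynomials over $\K$ in $(a,t)$. The implicit function theorem gives $b(s)\in k[[s]]^M$, where $s$ consists of $M-c$ of the coordinates of $t-b$, which maps $\Delta=\m^{M-c}$ bijectively onto
\[
\{t : g(a,t)=0,\ |t-b|<1\}.
\]
The tangent vectors of norm $\le1$ at $b(s)$ are the combinations of the partial derivatives of $b(s)$ with coefficients in $\cO$.

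Each point $(a,b(s))$ satisfies all polynomial equations over $\K$ satisfied by $(a,b)$. By (Q2), $f_a\equiv_jf_{b(s)}$ for all $s\in\Delta$ and all $j$. So Corollary~\ref{c:depth} applies to $F(b(s),x)$. It shows that the formula defining $G_g$ holds at $(a,b)$ in the field of Puiseux series over $k$. That field is admissible, so $(a,b)\in G_g(k)$ by (Q1).

Thus no type over $\K$ lies in all the $E_j$ and in none of the $G_g$. By compactness there are $j$ and finitely many sets $G^1,\dots,G^\mu$ of the form $G_g$ with
\begin{equation}\label{eq:cover}
E_j\subset G^1\cup\dots\cup G^\mu .
\end{equation}

\medskip\noindent
\emph{Step 3: proof of \textup{(i)} and \textup{(ii)}.}
Closed fields eliminate imaginaries \cite[Chapter~3]{Ma}: the classes of a tame equivalence relation are the fibres of a tame map. Let $I$ be such a map for $E_j$. Then (i) holds.

Fix $a\in\K^M$. By \eqref{eq:cover}, the fibre of $I$ through $a$ is covered by the sets $G^i_a:=\{b : (a,b)\in G^i\}$. Their connected components are tame, and the total number of components is bounded by some $K$ independent of $a$. By \eqref{eq:good}, each component lies in a single class. Hence every class in the fibre is the union of the components which meet it. This proves (ii).

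\medskip\noindent
\emph{Step 4: proof of \textup{(iii)}.}
By induction on $\dim A$, we may remove tame subsets of smaller dimension and pass to finite tame partitions. So assume that $A=V$ is a manifold on which $I$ is analytic of constant rank.

Consider the points $t\in V$ at which the germ of the fibre of $I|_V$ lies in $G^i_a$ for some $i$ and $a$. They form a tame set. This set is dense in each fibre, because the fibre is covered by finitely many tame sets $G^i_a$. So we may assume that it is all of $V$. By \eqref{eq:good}, the family is locally strongly trivial along the fibres. In particular $\ker d_t(I|_V)\subset\cL_t$.

By Theorem~\ref{t:FS} and Lemma~\ref{l:arcs}(ii), the set $\{(t,v) : v\in\cL_t\}$ is the trace of the formula stating that \eqref{eq:system} is solvable for all $x\in X$. It is therefore tame, and we may assume that the spaces $T_tV\cap\cL_t$ form an analytic vector bundle. Let $v(t)$ be a local section which is analytic and semialgebraic; such sections span the bundle.

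For each $t$, the system \eqref{eq:system} in the direction $v(t)$ has solutions with some constant $L(t)$ on the ball of radius $1/L(t)$. We can choose $L(t)$ semialgebraic, hence locally bounded on a dense open set. On that set the $N$-point condition holds along the integral curves of $v$. By Theorem~\ref{t:trivial} and (i), $dI(v)=0$ there, and so everywhere by continuity. This gives the reverse inclusion.

The last assertion of the theorem follows, since the fibres of a map of constant rank are connected in suitable small neighbourhoods.
\end{proof}

\section{The number of moduli and other consequences}\label{s:cor}

We keep the polynomial family $F$ of Section~\ref{s:moduli}. The \emph{number of bi-Lipschitz moduli} of a tame set $A$ is the least $m$ for which some countable union of analytic manifolds of dimension $\le m$, contained in $A$, meets every class that meets $A$.

\begin{corollary}\label{c:modality}
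With the strata $V$ of Theorem~\ref{t:moduli}\textup{(iii)}, the number of bi-Lipschitz moduli of $A$ equals
\[
\dim I(A)=\max_V\ \max_{t\in V}\ \dim\bigl(T_tV/(T_tV\cap\cL_t)\bigr).
\]
\end{corollary}

\begin{proof}
The two displayed numbers agree by the formula for the kernel. Countably many local transversals to the fibres of the maps $I|_V$ meet all the classes. Conversely, a subset of $A$ meeting all the classes is mapped onto $I(A)$. The map $I$ does not increase Hausdorff dimension, since it is analytic on each stratum.
\end{proof}

\begin{corollary}\label{c:pairwise}
\textup{(i)} If the germs $f_t$, for $t$ in a tame manifold $A$, are pairwise equivalent, with no condition on the constants, then the family over $A$ is locally strongly bi-Lipschitz trivial outside a tame subset of smaller dimension.

\textup{(ii)} If $A$ is an irreducible complex algebraic curve, then either all but finitely many $f_t$, $t\in A$, are equivalent, or each class meets $A$ in a bounded number of points.
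\end{corollary}

\begin{proof}
In (i) the map $I$ is constant on $A$, and we take the open strata. In (ii), either the fibres of $I|_A$ are finite, and then of bounded size, or one of them is cofinite. In the second case it is a finite union of constructible classes, one of which is cofinite.
\end{proof}

\begin{corollary}\label{c:decide}
There is an algorithm which decides whether a polynomial family with algebraic coefficients is bi-Lipschitz trivial near $t=0$.
\end{corollary}

\begin{proof}
The $N$-point condition is a first-order sentence about the ordered field $\R$. Apply Theorem~\ref{t:trivial} and Tarski's decision procedure.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}\label{ex:two}
The complex family
\[
f_t(x,y)=x^4+x^3y^3+y^{12}+tx^2y^7
\]
has constant augmented Newton polygons, and its second-level invariant varies \cite[Example~7.1]{MPT2}. Take the two points with the same small $y$ on the polar arcs $x=0$ and $x=-\frac34y^3+O(y^4)$. Since $\partial_xf_t$ vanishes there, \eqref{eq:system} involves only the $y$-components $\eta_1,\eta_2$ of the unknown vectors:
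\[
12y^{11}\eta_1=0,\qquad
\tfrac9{16}y^{13}+O(y^{14})+\bigl(\tfrac{687}{64}y^{11}+O(y^{12})\bigr)\eta_2=0 .
\]
Hence $\eta_1-\eta_2=\frac{12}{229}y^2+O(y^3)$, while the distance between the points has order $3$ in $y$. So $\cL_t=0$ for all $t$, and Corollary~\ref{c:modality} recovers the modulus.
\end{example}

\begin{example}\label{ex:three}
On $\C^3$, with coordinates $(z,y_1,y_2)$, put $A=y_1^2$, $B=y_2^2$ and
\[
f_t=3z^4-4(A+B)z^3+6ABz^2+A^4+tB^4 .
\]
The derivative $\partial_zf_t$ vanishes on the three sheets $z=0$, $z=A$ and $z=B$, where $f_t$ equals
\[
v_1=A^4+tB^4,\qquad v_2=v_1-A^4+2A^3B,\qquad v_3=v_1-B^4+2AB^3 .
\]
Take the three points above $y$, and let $y\to0$ along a generic line. The system \eqref{eq:system} reads $B^4+dv_i(\eta_i)=0$, where $\eta_i\in\C^2$ is the $y$-component of $\xi_i$.

No two of the forms $v_i$ are proportional. So any two of these equations have a common solution of size $O(\|y\|)$, and no pair of our points gives an obstruction. For the triple we need $\eta_i-\eta_l=O(\|y\|^2)$. The differentials of $v_2-v_1$ and $v_3-v_1$ are independent, so this forces $\eta_1=O(\|y\|^2)$, which contradicts the first equation. Hence $\cL_t=0$ for all $t$. By Theorem~\ref{t:moduli}, each bi-Lipschitz class contains only a bounded number of members of this family.
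\end{example}

\section*{Glossary of notation}

\begin{description}[font=\normalfont,leftmargin=1.5em,itemsep=2pt]
\item[$\simeq$; $N$] bi-Lipschitz right-equivalence; the number $4^n$.
\item[$\F$, $\F_\omega$, $\cO$, $\m$, $k$, $\pi$, $R_e$, $\Gamma$] valued fields and related data (Subsection~\ref{ss:fields}).
\item[$X$, $\sim_j$, $\equiv_j$] configurations and the relations of depth $j$ (Subsection~\ref{ss:depth}).
\item[$\Delta$, $T$, $S$, $\delta$] parameter ball, tower, scales, distance between cells (Definition~\ref{d:tower}).
\item[$E_j$, $I$, $\cL_t$] trace of $\equiv_j$, invariant map, Lipschitz tangent space (Section~\ref{s:moduli}).
\end{description}

\end{document}
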